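\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bfa}{{\boldsymbol{a}}}
\newcommand{\bfb}{{\boldsymbol{b}}}
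\newcommand{\bfl}{{\boldsymbol{\lambda}}}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}

\title{Exterior Powers and the Bousquet-M\'elou--Xin Conjecture on Noncrossing Set Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\textbf{Abstract} Insertion turns a set partition into a sequence of Young diagrams, and bounding the number of rows of these diagrams amounts to passing from a tensor power to an exterior power. In this paper we use this description to prove the conjecture of Bousquet-M\'elou and Xin that, for every $k\geq4$, the number of $k$-noncrossing set partitions of $[n]$ is not P-recursive. More generally, set partitions with colored arcs and no $(b_i+1)$-crossing of color $i$ have a P-recursive counting sequence exactly when $\sum b_i\leq2$. The proof does not use the growth of these sequences. We write them as moments of a Toeplitz operator and find the obstruction at the bottom of its spectrum.

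\section{Introduction}

Suppose a counting sequence can be written as
\begin{equation}\label{eq:moments}
c_n=\langle H^nv,v\rangle=\int E^n\,d\mu(E),
\end{equation}
where $H\geq0$ is a bounded operator and $\mu$ is its spectral measure at a vector $v$. The growth of $c_n$ is governed by the top of the support of $\mu$. A linear recurrence with polynomial coefficients, on the other hand, constrains $\mu$ at every point. One can therefore hope to rule out such a recurrence by studying $\mu$ near $E=0$, even when the asymptotics of $c_n$ are out of reach.

In \cite{CDDSY} Chen, Deng, Du, Stanley, and Yan introduced $k$-crossings of set partitions. They used Robinson--Schensted insertion to match the partitions having no $k$-crossing with vacillating tableaux having fewer than $k$ rows. For $k=2$ the count is the Catalan number, and for perfect matchings the analogous count is P-recursive for every $k$. In \cite{BMX} Bousquet-M\'elou and Xin found a recurrence for $3$-noncrossing partitions, and they conjectured that there is none when $k\geq4$.

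To our knowledge, no case of this conjecture has been settled. The closest earlier work is the following.
\begin{itemize}
\item In \cite{MY,BEMY}, the authors derive functional equations for all $k$ and compute long series which support the conjecture.
\item In \cite{Mar}, Marberg extends the insertion to set partitions with colored arcs, and shows that noncrossing partitions with two colors have a P-recursive counting sequence.
\item In \cite{BRS}, the authors rule out recurrences for many walks in the quarter plane by showing that the growth exponent given by \cite{DW} is irrational. In higher dimension this exponent depends on the first Dirichlet eigenvalue of a spherical simplex, for which no general formula is known (see \cite{BPRT}).
\end{itemize}

Our setup resembles the approach taken by Wilson in \cite{Wil}. There an insertion algorithm is paired with a signed Young idempotent $e_{\bfa,\bfb}$, which cuts $\Sym^\bfa V\otimes\bigwedge^\bfb V$ out of a tensor power. Insertion does the counting, and all computations are carried out before the idempotent is applied. We work with the insertion of \cite{CDDSY} and with $V$ infinite-dimensional. The analysis in the tensor power is the new part of this paper.

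The sections proceed as follows.

In Section~\ref{sec:insertion}, we consider the number $C_\bfb(n)$ of colored set partitions of $[n]$ with no $(b_i+1)$-crossing of color $i$. We put it in the form \eqref{eq:moments} with $v\in\bigwedge^\bfb V$. The operator $H$ acts on $V^{\otimes d}$ and depends only on $d=\sum b_i$. It is the Toeplitz operator with symbol $|1+z_1+\dots+z_d|^2$.

In Section~\ref{sec:bottom}, we show by analytic continuation that $0$ lies in the support of $\mu$. A recurrence would then force $\|e^{-\tau H}v\|$ to decay like a power of $\tau$, times a nonnegative power of $\log\tau$.

In Sections~\ref{sec:heat} and~\ref{sec:even}, we show that such decay is impossible for $d\geq3$. Each zero $\zeta$ of the symbol determines a wedge in the plane, on which $e^{-\tau H}$ behaves like ordinary heat flow. When $d$ is odd, all of these wedges are empty. When $d$ is even, their angles vary continuously with $\zeta$, and no single exponent can carry the decay.

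Finally, in Section~\ref{sec:conclusions} we conclude that
\[
C_\bfb(n)\text{ is P-recursive}\iff b_1+\dots+b_m\leq2
\]
(Theorem~\ref{thm:main}). The case $\bfb=(k-1)$ is the conjecture of Bousquet-M\'elou and Xin.

\section{Preliminaries and Definitions}

\subsection{Set Partitions and Crossings}

An \defn{arc} of a set partition of $[n]=\{1,\dots,n\}$ is a pair $(i,j)$ where $i<j$ are consecutive elements of one block. A \defn{$k$-crossing} is a set of arcs $(i_1,j_1),\dots,(i_k,j_k)$ with
\[i_1<\dots<i_k<j_1<\dots<j_k.\]
A set partition without one is \defn{$k$-noncrossing}.

\begin{example}
The arcs of $\{\{1,4\},\{2,5,7\},\{3,6\}\}$ are $(1,4)$, $(2,5)$, $(3,6)$, and $(5,7)$. The first three form a $3$-crossing.
\end{example}

Let $\bfb=(b_1,\dots,b_m)$ be a sequence of positive integers with sum $|\bfb|$. Write $C_\bfb(n)$ for the number of set partitions of $[n]$ with arcs colored by $[m]$ such that, for each $i$, the arcs of color $i$ contain no $(b_i+1)$-crossing. In particular, $C_{(k-1)}(n)$ counts $k$-noncrossing partitions.

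\subsection{Vacillating Tableaux}

A \defn{vacillating tableau} of length $2n$ is a sequence of Young diagrams $\emptyset=\lambda^0,\lambda^1,\dots,\lambda^{2n}=\emptyset$ in which each odd step removes at most one box and each even step adds at most one box.

\begin{theorem}[{\cite[Sections 2 and 3]{CDDSY}}]\label{thm:cddsy}
Insertion gives a bijection between set partitions of $[n]$ and vacillating tableaux of length $2n$. Step $2j-1$ removes a box exactly when an arc ends at $j$, and step $2j$ adds a box exactly when an arc begins at $j$. The partition is $k$-noncrossing if and only if every diagram has fewer than $k$ rows.
\end{theorem}

\begin{example}
The partition $\{\{1,3\},\{2,4\}\}$ corresponds to
\[\emptyset,\ \emptyset,\ (1),\ (1),\ (1,1),\ (1),\ (1),\ \emptyset,\ \emptyset.\]
\end{example}

\subsection{P-recursive Sequences}

A sequence is \defn{P-recursive} if it satisfies a nontrivial linear recurrence with polynomial coefficients. Equivalently, its generating function is \defn{D-finite}, meaning that it satisfies a nontrivial linear differential equation with polynomial coefficients. As in \cite{BRS}, we rely on the following theorem of Andr\'e, Chudnovsky--Chudnovsky, and Katz.

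\begin{theorem}[{see \cite[Section 3]{And} and \cite{DGS}}]\label{thm:ack}
Let $F\in\Z[[t]]$ be D-finite with positive radius of convergence. Every singular point of the minimal homogeneous differential equation of $F$, including $\infty$, is regular and has rational exponents.
\end{theorem}

We apply it at $t=\infty$. For earlier work on the measures behind counting sequences, see \cite{BEGM}. We write $X\lesssim X'$ for $X=O(X')$, and $X\asymp X'$ when both $X\lesssim X'$ and $X'\lesssim X$.

\begin{lemma}\label{lem:fuchs}
Let $\mu$ be a finite positive measure with compact support in $[0,\infty)$ whose moments are integers and form a P-recursive sequence. Suppose $0\in\supp\mu$ and $\mu(\{0\})=0$. Then there are $\alpha>0$ and $\beta\geq0$ such that, for each real $j\geq0$,
\[\int E^je^{-2\tau E}\,d\mu(E)\asymp\tau^{-\alpha-j}(\log\tau)^\beta\qquad(\tau\to\infty).\]
\end{lemma}

\begin{proof}
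If $F$ is the generating function of the moments, then $\int(E-s)^{-1}d\mu(s)$ continues $E^{-1}F(1/E)$ to $\C\setminus[0,\infty)$. By Theorem~\ref{thm:ack}, near $0$ it is a finite sum of terms $E^q(\log E)^lh(E)$, with $q$ rational, $l$ a nonnegative integer, and $h$ holomorphic at $0$. By Stieltjes inversion, $\mu$ has a density of the same form on some interval $(0,\eps)$. The hypotheses at $0$ show that this density is not identically zero. It is therefore asymptotic to $cE^{\alpha-1}\log^\beta(1/E)$ with $c>0$ and $\beta\geq0$, and $\alpha>0$ because $\mu$ is finite. Integrating gives the claim.
\end{proof}

\subsection{Operators on a Tensor Power}

Let $\N=\{0,1,\dots\}$ and $V=\ell^2(\N)$, and let $\T$ be the unit circle. We identify $y\in\ell^2(\Z^d)$ with the function $y(z)=\sum_xy_xz^x$ in $L^2(\T^d)$. Then
\[\HH=V^{\otimes d}=\ell^2(\N^d)\]
is the subspace of power series. Write $P$ for the orthogonal projection onto it. A function of $z$ acts by multiplying $y(z)$, and a function of $x$ acts by multiplying $y_x$. Set
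\[f=1+z_1+\dots+z_d,\qquad\bar f=1+z_1^{-1}+\dots+z_d^{-1},\qquad K=\bar ff.\]

\begin{definition}
Let $A$ be multiplication by $f$ on $\HH$, and let $H=A^*A$, so that $Hy=PKy$. For $v\in\HH$, write $\mu_v$ for the spectral measure of $H$ at $v$.
\end{definition}

We have $0\leq H\leq(d+1)^2$ and $\|H^{1/2}y\|=\|fy\|$, so $H$ is injective. It maps $\Z[z_1,\dots,z_d]$ to itself. For $y\in\HH$,
\begin{equation}\label{eq:boundary}
Ky-Hy=\sum_{j=1}^dz_j^{-1}\,(fy)|_{z_j=0}.
\end{equation}

\section{Insertion and Exterior Powers}\label{sec:insertion}

Let $d=|\bfb|$, and split the variables $z_1,\dots,z_d$ into consecutive groups of sizes $b_1,\dots,b_m$. The Young subgroup $S_\bfb\subseteq S_d$ permutes each group. The idempotent
\[e_\bfb=\frac1{|S_\bfb|}\sum_{\sigma\in S_\bfb}\sgn(\sigma)\sigma\]
is the case $\bfa=\emptyset$ of the idempotent in \cite{Wil}, and $e_\bfb\HH=\bigwedge^{b_1}V\otimes\dots\otimes\bigwedge^{b_m}V$.

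\begin{definition}
Let $\bfl=(\lambda^{(1)},\dots,\lambda^{(m)})$, where $\lambda^{(i)}$ is a partition with at most $b_i$ rows. Define $y_\bfl=|S_\bfb|\,e_\bfb z^x$, where the $j$th entry of $x$ in the $i$th group is $\lambda^{(i)}_j+b_i-j$. Write $y_\emptyset$ when all of the partitions are empty.
\end{definition}

The next proposition is an operator form of the lattice walk descriptions in \cite{BMX,Mar}.

\begin{prop}\label{prop:moments}
For $n\geq0$, we have $|S_\bfb|\,C_\bfb(n+1)=\langle H^ny_\emptyset,y_\emptyset\rangle$.
\end{prop}

\begin{proof}
A colored set partition is the same as an $m$-tuple of set partitions in which at most one arc in total begins at each point, and at most one ends there. Apply Theorem~\ref{thm:cddsy} to each color. Then $C_\bfb(n)$ counts the $m$-tuples of vacillating tableaux of length $2n$ such that the $i$th never has more than $b_i$ rows and at most one diagram changes at each step.

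The vectors $y_\bfl$ form an orthogonal basis of $e_\bfb\HH$, and each has squared norm $|S_\bfb|$. Both $A$ and $A^*$ commute with $e_\bfb$, and $e_\bfb$ kills any monomial with a repeated exponent in one group. Hence $Ay_\bfl$ is the sum of $y_\bfl$ and all basis vectors obtained by adding one box. Taking adjoints, $A^*y_\bfl$ is the sum of $y_\bfl$ and all basis vectors obtained by removing one box. So
\[|S_\bfb|\,C_\bfb(n+1)=\langle(AA^*)^{n+1}y_\emptyset,y_\emptyset\rangle=\langle H^nA^*y_\emptyset,A^*y_\emptyset\rangle,\]
and $A^*y_\emptyset=y_\emptyset$.
\end{proof}

\begin{example}
For $\bfb=(1)$ we have $y_\emptyset=1$, $Hy_\emptyset=2+z$, and $H^2y_\emptyset=5+4z+z^2$. The constant terms are Catalan numbers. For $4$-noncrossing partitions, $d=3$ and $y_\emptyset=(z_1-z_2)(z_1-z_3)(z_2-z_3)$.
\end{example}

From now on we work in all of $\HH$, where the tensor factors can be handled one at a time. Throughout Sections~\ref{sec:bottom}--\ref{sec:even}, we assume that $d\geq3$ and that $v$ is an arbitrary nonzero polynomial in $z_1,\dots,z_d$.

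\section{The Bottom of the Spectrum}\label{sec:bottom}

In this section we show that $0\in\supp\mu_v$. By the spectral theorem, $g^E=(H-E)^{-1}v$ extends to a holomorphic $\HH$-valued function of $E\in\C\setminus\supp\mu_v$. By \eqref{eq:boundary}, it satisfies the usual kernel equation of lattice path enumeration:
\begin{equation}\label{eq:kernel}
(K-E)g^E=G(z,E),\qquad\text{where}\quad G(z,E)=v+\sum_jz_j^{-1}(fg^E)|_{z_j=0}.
\end{equation}
For $r\in(0,\infty)^d$, let $\mm(r)$ be the minimum of $\re K$ on the torus $|z_j|=r_j$. The first lemma is an estimate of the kind introduced by Combes and Thomas \cite{CT}.

\begin{lemma}\label{lem:ct}
If $\re E<\min(0,\mm(r))$, then $\|r^xg^E\|\leq\|r^xv\|/(\mm(r)-\re E)$.
\end{lemma}

\begin{proof}
Let $P_l$ be the projection onto polynomials of degree at most $l$, where $l\geq\deg v$, and let $g=(P_lHP_l-E)^{-1}v$. Then $g=P_lg$, so
\[\langle r^xv,r^xg\rangle=\langle r^x(K-E)g,r^xg\rangle=\int_{\T^d}(K(r\zeta)-E)\,|g(r\zeta)|^2\,d\zeta.\]
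Taking real parts gives the bound for $g$. As $l\to\infty$, the nonnegative operators $P_lHP_l$ converge strongly to $H$, so $g\to g^E$. Fatou's lemma finishes the proof.
\end{proof}

For $\rho\geq1$, write $\mm(\rho)=\mm(\rho,\dots,\rho)$, $c_\rho=(\rho+\rho^{-1})/2$, and $s_\rho=\min(c_\rho,d)$. For $\zeta\in\T^d$,
\[\re K(\rho\zeta)=\Big|c_\rho+\sum_j\zeta_j\Big|^2+1-c_\rho^2.\]
The minimum is attained exactly when $\sum_j\zeta_j=-s_\rho$, and $K(\rho\zeta)$ is real there. The function $\mm(\rho)$ is continuous and strictly decreasing, with $\mm(1)=0$. By Lemma~\ref{lem:ct}, equation \eqref{eq:kernel} is an identity of holomorphic functions on the open set
\[\DD=\bigcup_{\rho>1}\{(z,E):0<|z_j|<\rho\text{ for all }j,\ \re E<\mm(\rho)\}.\]

\begin{lemma}\label{lem:extend}
Let $\rho>1$, and let $\zeta\in\T^d$ satisfy $\sum_j\zeta_j=-s_\rho$ and $\re\zeta_j<0$ for all $j$. On some polydisc centered at $(\rho\zeta,\mm(\rho))$, there is a holomorphic function which agrees with $G$ at all points of $\DD$ in that polydisc.
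\end{lemma}

\begin{proof}
Let $I\subsetneq[d]$ and $J=[d]\setminus I$. Fix $z_i=\rho\zeta_i$ for $i\in I$, and put $z_j=\rho e^{-t}\zeta_j'$ with $\zeta'_j\in\T$ for $j\in J$. At $t=0$ we have $\re K\geq\mm(\rho)$, with equality only if $\sum_J\zeta_j'=\sum_J\zeta_j$. At each point of equality,
\[\frac{\partial}{\partial t}\re K=-(\rho-\rho^{-1})\sum_{j\in J}\re\zeta_j>0.\]
By compactness, $\re K>\mm(\rho)$ for all $\zeta'$ and all small $t>0$. Fix one $t$ which works for every $I$ and has $\rho'=\rho e^{-t}>1$. Choose the polydisc so small that its points have no $z_i=0$, and so that, for every $I$, the function $\re(K-E)$ has a positive lower bound when $(z_I,E)$ comes from the polydisc and $|z_j|=\rho'$ for $j\in J$.

Let $\HH_J$ be the space of power series in $z_J$ which are square-integrable on the torus of radius $\rho'$, and let $P_J$ be the orthogonal projection onto it. The operator $T_J=P_J(K-E)$ on $\HH_J$ depends holomorphically on $(z_I,E)$. Its real part is bounded below by a positive constant, so it is invertible. By induction on $|I|$, define holomorphic $\HH_J$-valued functions of $(z_I,E)$ by
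\[g_I=T_J^{-1}\Big(v+\sum_{i\in I}z_i^{-1}(fg_{I\setminus\{i\}})|_{z_i=0}\Big).\]

Suppose a point $(z,E)$ of the polydisc lies in $\DD$. The case $I=\emptyset$ gives $\re E<\mm(\rho')$, so $g^E(z_I,\cdot)\in\HH_J$ by Lemma~\ref{lem:ct}. Applying $P_J$ to \eqref{eq:kernel} removes exactly the terms with $j\in J$. Hence $g_I=g^E(z_I,\cdot)$ by induction. The required function is $v+\sum_jz_j^{-1}(fg_{[d]\setminus\{j\}})|_{z_j=0}$.
\end{proof}

\begin{theorem}\label{thm:support}
The support of $\mu_v$ contains $0$.
\end{theorem}

\begin{proof}
We first choose $\zeta=\zeta(\rho)$ as in Lemma~\ref{lem:extend}, continuously in $\rho>1$. For $d$ even, take half of the entries equal to $-e^{\ii\phi}$ and half equal to $-e^{-\ii\phi}$, where $d\cos\phi=s_\rho$. For $d$ odd, take one entry equal to $-1$ and split the others in the same way, with $(d-1)\cos\phi=s_\rho-1$. In both cases $0\leq\phi<\pi/2$.

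The points $(\rho\zeta(\rho),\mm(\rho))$ lie in the closure of $\DD$ and on the hypersurface $E=K(z)$. The extensions of $G$ at two nearby points of this path agree on an open subset of $\DD$, so they continue one another. By the identity theorem, the statement
\begin{equation}\label{eq:vanish}
G(z,K(z))=0\quad\text{for all $z$ near }\rho\zeta(\rho)
\end{equation}
holds either for all $\rho>1$ or for none.

Suppose that the disc $|E|\leq2\eps$ misses $\supp\mu_v$. The coefficients $g^E_x$ are holomorphic and uniformly bounded on this disc. By Lemma~\ref{lem:ct}, they decay exponentially in $|x|$, uniformly on the boundary arc where $\re E\leq-\eps$. Since $\log|g^E_x|$ is subharmonic, there is $\rho_1>1$ with $|g_x^E|\lesssim\rho_1^{-(x_1+\dots+x_d)}$ for $|E|\leq\eps$. So $g^E(z)$ is holomorphic for $|z_j|<\rho_1$ and $|E|<\eps$. Now \eqref{eq:kernel} gives \eqref{eq:vanish} for $\rho$ near $1$, and hence for all $\rho$.

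Let $\rho$ be large, so that $\zeta(\rho)=(-1,\dots,-1)$. Note that $K=\sum_iz_i+O(1)$ when all $|z_i|\asymp\rho$. Fix $j$, and take $r_j=\rho/2$ and $r_i=(1+\frac1{4d})\rho$ for $i\neq j$. Then $\mm(r)\geq-(d-\frac14)\rho-O(1)$. By Lemma~\ref{lem:ct}, the function $g^E|_{z_j=0}$ is holomorphic and $O(\rho^{\deg v-1})$ on the region
\[|z_i+\rho|<\frac\rho{16d}\quad(1\leq i\leq d),\qquad\re E<-\Big(d-\frac18\Big)\rho.\]
Thus $G=v+O(\rho^{\deg v-1})$ on this region. The region contains $(z,K(z))$ whenever $z$ satisfies the first condition, so \eqref{eq:vanish} holds for all such $z$. It follows that $v(\rho z')=O(\rho^{\deg v-1})$ for all $z'$ in a fixed open set. This is impossible, because the top-degree part of $v$ is nonzero.
\end{proof}

\section{The Heat Flow}\label{sec:heat}

For $\tau\geq0$, let $u=u^\tau=e^{-\tau H}v$ and $R=\max(2,\sqrt\tau)$. Since $H$ is bounded on every polynomially weighted $\ell^2$ space, the coefficients of $u$ decrease rapidly, and $u$ is smooth in $\tau$ in each such space.

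\begin{definition}
We say that $v$ \defn{obeys a power law} if there are $\alpha>0$ and $\beta\geq0$ such that, for each real $j\geq0$,
\begin{equation}\label{eq:law}
\|H^ju^\tau\|\asymp R^{-2j}N\quad(\tau\geq0),\qquad\text{where }N=R^{-\alpha}(\log R)^{\beta/2}.
\end{equation}
\end{definition}

In this section and the next we assume \eqref{eq:law} and derive a contradiction. Implied constants never depend on $\tau$. Note that $R^qN$ is nondecreasing in $\tau$ for $q\geq\alpha$. Note also that the polynomial $Hv$ obeys a power law, with $R^{-2}N$ in place of $N$.

\subsection{Weighted Estimates}

We measure distance from the origin and from the boundary of $\N^d$ by the weights
\[\omega(x)=1+\sum_j|x_j|,\qquad\delta(x)=1+\max\big(0,\min_jx_j\big).\]

\begin{lemma}\label{lem:hardy}
Let $y\in\HH$ be rapidly decreasing.
\begin{enumerate}
\item We have $\|\delta^{-1}y\|^2\leq5d\,\|fy\|^2$.
\item For $\phi\in\{\omega,\delta\}$ and $s\in\R$,
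\[\re\langle Hy,\phi^{2s}y\rangle\geq\tfrac12\|f\phi^sy\|^2-C_s\|\phi^{s-1}y\|^2,\]
where $C_s$ is independent of $y$ and tends to $0$ as $s\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix all variables but $z_j$ on the circle, so that $f=z_j+c$ and $y=\sum_{n\geq0}g_nz_j^n$. With $g_{-1}=0$,
\[\sum_n|g_{n-1}+cg_n|^2\geq(1-|c|)^2\sum_n|g_n|^2+|c|\sum_n\big(|g_n|-|g_{n-1}|\big)^2.\]
By Hardy's inequality the last sum is at least $\frac14\sum_n|g_n|^2/(n+1)^2$. Since $(1-|c|)^2+|c|/4\geq1/5$, integrating over the other variables gives $\|(x_j+1)^{-1}y\|^2\leq5\|fy\|^2$. Summing over $j$ proves (1).

For (2), let $g=\phi^sy$, so that $\langle Hy,\phi^{2s}y\rangle=\langle\phi^sf\phi^{-s}g,\phi^{-s}f\phi^sg\rangle$. The weight $\phi$ is at least $1$ and changes by at most $1$ between neighboring points. So each of the two vectors differs from $fg$ by a vector of norm at most $X=d|s|2^{|s|+1}\|\phi^{-1}g\|$. The real part is therefore at least $\|fg\|^2-2X\|fg\|-X^2\geq\frac12\|fg\|^2-3X^2$.
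\end{proof}

The next lemma says that $u$ lives at distance about $R$ from the origin and is small near the boundary. The idea of deducing boundary decay from a Hardy inequality is taken from Davies \cite{Dav}.

\begin{lemma}\label{lem:weights}
There is $\eta\in(0,\frac14)$ such that, for all fixed integers $p\geq0$ and $l\geq1$,
\[\|\omega^pu\|\lesssim R^pN,\qquad\|\omega^pfu\|\lesssim R^{p-1}N,\qquad\|1_{\delta\leq l}\,\omega^pu\|\lesssim R^{p-1-\eta}N.\]
\end{lemma}

\begin{proof}
Let $p>\alpha$ and $\Psi=\|\omega^pu\|^2$. By Lemma~\ref{lem:hardy}(2) and H\"older's inequality,
\[\Psi'\leq2C_p\|\omega^{p-1}u\|^2\lesssim\Psi^{1-1/p}N^{2/p}.\]
Integrating gives $\Psi^{1/p}\lesssim R^2N^{2/p}$. This is the first bound, and smaller $p$ follow by H\"older's inequality.

The second bound for $p=0$ is \eqref{eq:law} with $j=\frac12$. For $p\geq1$, Lemma~\ref{lem:hardy}(2) gives
\[\|f\omega^pu\|^2\lesssim\|Hu\|\,\|\omega^{2p}u\|+\|\omega^{p-1}u\|^2\lesssim R^{2p-2}N^2,\]
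and the commutator satisfies $\|[f,\omega^p]u\|\lesssim\|\omega^{p-1}u\|$.

For the third bound, take $\phi=\delta$ and $s=-2\eta$, with $\eta$ so small that $5dC_s\leq\frac14$. The two parts of Lemma~\ref{lem:hardy} give
\[\|\delta^{-1-2\eta}u\|^2\lesssim\|Hu\|\,\|\delta^{-4\eta}u\|\leq\|Hu\|\,\|u\|^{1-4\eta}\|\delta^{-1}u\|^{4\eta}\lesssim R^{-2-4\eta}N^2.\]
So $\|1_{\delta\leq l}u\|\lesssim R^{-1-2\eta}N$. Finally, use $\|1_{\delta\leq l}\omega^pu\|\leq\|1_{\delta\leq l}u\|^{1-1/q}\|\omega^{pq}u\|^{1/q}$ with $q$ large.
\end{proof}

An \defn{operator of order $p$} is a finite sum of products of a Laurent polynomial in $z$ with a polynomial in $x$ of degree at most $p$. Such an operator $B$ satisfies $\|Bu\|\lesssim R^pN$. We can do better when $B$ nearly commutes with $K$.

\begin{lemma}\label{lem:duhamel}
Let $B$ have order $p\geq\alpha+3$, and suppose $[K,B]u^\sigma=\bar fr_1^\sigma+r_0^\sigma$ for all $\sigma\geq0$. Then
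\[\|Bu^\tau\|\leq2R\sup_{\sigma\leq\tau}\|r_1^\sigma\|+R^2\sup_{\sigma\leq\tau}\|r_0^\sigma\|+O(R^{p-\eta}N).\]
\end{lemma}

\begin{proof}
Multiplying $B$ on the left by a monomial changes none of these norms, so we may assume that it involves no negative powers of $z$. Let $g\in\HH$ be a unit vector and put $y=e^{-(\tau-\sigma)H}g$. Then $\|y\|\leq1$ and $\|fy\|\leq(\tau-\sigma)^{-1/2}$. We have
\[\frac d{d\sigma}\langle Bu^\sigma,y\rangle=\langle(HB-BH)u^\sigma,y\rangle=\langle r_1^\sigma,fy\rangle+\langle r_0^\sigma,y\rangle+\langle B(K-H)u^\sigma,y\rangle.\]
Integrating the first two terms over $[0,\tau]$ gives the first two terms of the bound.

By \eqref{eq:boundary}, the vector $PB(K-H)u^\sigma$ is supported where $\delta\leq l$, for some $l$ depending on $B$, and its norm is $O(\|1_{\delta\leq1}\omega^pu^\sigma\|)$. Also $\|1_{\delta\leq l}y\|\lesssim\|fy\|$ by Lemma~\ref{lem:hardy}(1), which extends to all of $\HH$ by continuity. By Lemma~\ref{lem:weights}, the third term is $O(R^{p-1-\eta}N(\tau-\sigma)^{-1/2})$, with $R$ and $N$ evaluated at $\tau$. Its integral is $O(R^{p-\eta}N)$, and so is the initial value, which is at most $\|Bv\|$.
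\end{proof}

\subsection{An Odd Number of Factors}

Let $M=\{\zeta\in\T^d:f(\zeta)=0\}$.

\begin{lemma}\label{lem:hull}
If $d\geq3$ is odd and $\zeta\in M$, then $0$ lies in the convex hull of $\zeta_1,\dots,\zeta_d$.
\end{lemma}

\begin{proof}
This is a classical fact about unit vectors. If it fails, the $\zeta_j$ lie in an open half-plane. Order them by angle, and project onto the middle one. The others can be paired so that the members of each pair lie at angles $-\phi\leq0\leq\phi'$ from it. Then $\phi+\phi'<\pi$, so $\cos\phi+\cos\phi'>0$. Hence $|\sum_j\zeta_j|>1$, whereas $\sum_j\zeta_j=-1$.
\end{proof}

\begin{theorem}\label{thm:odd}
If $d\geq3$ is odd, then $v$ does not obey a power law.
\end{theorem}

\begin{proof}
Fix an even integer $p\geq\alpha+3$ and let $\eps>0$. In this proof the positive constants $C$ and $c$ do not depend on $\eps$, while the $O$ and $o$ terms may.

By Lemma~\ref{lem:hull}, $M$ is covered by finitely many sets $\{z\in\T^d:|q_i(z)|<\eps\}$, where each $q_i$ is a linear form with nonnegative coefficients summing to $1$. Take continuous nonnegative functions supported in these sets whose sum is at most $1$ on $\T^d$ and equals $1$ on $M$. Approximate their square roots by Laurent polynomials, and clear denominators. This gives polynomials $t_i$ with
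\[\sum_i|t_i|^2|q_i(z)|\leq2\eps\ \text{ on }\T^d,\qquad\sum_i|t_i|^2>\tfrac12\ \text{ on }M.\]
Let $\ell_i=1+q_i(x)$ and $B=\sum_i|t_i|^2\ell_i^p$.

We have $[K,\ell_i^p]=\bar f[f,\ell_i^p]+[\bar f,\ell_i^p]f$. Up to operators of order $p-2$,
\[[f,\ell_i^p]\equiv-p\,q_i(z)\,\ell_i^{p-1},\qquad[\bar f,\ell_i^p]\equiv p\,\overline{q_i(z)}\,\ell_i^{p-1}.\]
Expand $\ell_i^{p-1}$ in monomials in $x$. The coefficients are bounded in terms of $p$ alone, so Lemma~\ref{lem:duhamel} applies with
\[\|r_1\|\leq C\eps\|\omega^{p-1}u\|+O(\|\omega^{p-2}u\|),\qquad\|r_0\|\leq C\eps\|\omega^{p-1}fu\|+O(\|\omega^{p-2}fu\|).\]
Together with Lemma~\ref{lem:weights}, it gives
\begin{equation}\label{eq:upper}
|\langle Bu,u\rangle|\leq(C\eps+o(1))R^pN^2\qquad(\tau\to\infty).
\end{equation}

On the other hand, $t_iu$ is supported in $\N^d$, where $\ell_i\geq\delta$. Commuting $t_i$ past a power of $\ell_i$ or $\delta$ produces an error with one less power of $\omega$. Hence, up to errors $O(R^{p-1}N^2)$,
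\[\re\langle Bu,u\rangle=\sum_i\|\ell_i^{p/2}t_iu\|^2\geq\sum_i\|\delta^{p/2}t_iu\|^2=\sum_i\|t_i\delta^{p/2}u\|^2.\]
By compactness, $\sum_i|t_i|^2\geq\frac12-O(|f|^2)$ on $\T^d$, and $\|f\delta^{p/2}u\|=O(R^{p/2-1}N)$ by Lemma~\ref{lem:weights}. So the last sum is at least $\frac12\|\delta^{p/2}u\|^2-o(R^pN^2)$. Finally,
\[\|u\|^{1+p/2}\leq\|\delta^{-1}u\|^{p/2}\,\|\delta^{p/2}u\|\]
by H\"older's inequality, and $\|\delta^{-1}u\|\leq CN/R$ by Lemma~\ref{lem:hardy}(1). Therefore $\re\langle Bu,u\rangle\geq(c-o(1))R^pN^2$. This contradicts \eqref{eq:upper} when $\eps$ is small.
\end{proof}

\section{An Even Number of Factors}\label{sec:even}

In this section $d\geq4$ is even, and we continue to assume \eqref{eq:law}.

\subsection{The Zero Set and Its Wedges}

Identify $\C$ with $\R^2$, with dot product $w\cdot w'$. For $\zeta\in M$, define $L=L_\zeta:\R^d\to\R^2$ by $L\xi=\sum_j\xi_j\zeta_j$. Then $(L^*w)_j=\zeta_j\cdot w$, and
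\begin{equation}\label{eq:taylor}
f(\zeta e^{\ii\xi})=\ii L\xi+O(|\xi|^2).
\end{equation}
The $\zeta_j$ do not lie on one line through $0$, since $|\sum_j\zeta_j|$ would then be an even integer. So $L$ is onto, and $M$ is a compact manifold of dimension $d-2$ with tangent spaces $\ker L$. We give $M$ its surface measure. Let $S=S_\zeta$ be the right inverse of $L$ with image $(\ker L)^\perp$, so that $SL$ is the orthogonal projection onto that plane. All estimates below are uniform in $\zeta$.

\begin{definition}
For $\zeta\in M$, let $\delta_\zeta(w)=\min_j\zeta_j\cdot w$. The \defn{wedge} of $\zeta$ is $\Omega_\zeta=\{w\in\R^2:\delta_\zeta(w)>0\}$. Write $\theta(\zeta)\in[0,\pi)$ for its angle, with $\theta(\zeta)=0$ if it is empty.
\end{definition}

\begin{example}
For $d=4$, take two entries equal to $-e^{\ii\phi}$ and two equal to $-e^{-\ii\phi}$, where $\cos\phi=\frac14$. The wedge has angle $2\arcsin\frac14$. For $\zeta=(1,-1,e^{2\pi\ii/3},e^{-2\pi\ii/3})$ it is empty.
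\end{example}

\begin{lemma}\label{lem:level}
For each $\theta_0>0$, the set $\{\zeta\in M:\theta(\zeta)=\theta_0\}$ has measure zero.
\end{lemma}

\begin{proof}
On this set $\zeta_j=c\zeta_i$ for some $i\neq j$, where $c=e^{\ii(\pi-\theta_0)}$. Where the function $\zeta_j/\zeta_i$ on $M$ has nonzero differential, this equation defines a hypersurface. Where the differential vanishes, the difference of the $i$th and $j$th coordinate vectors equals $L^*w$ for some $w\neq0$. The other entries of $\zeta$ are then perpendicular to $w$, so they all have the form $\pm\zeta'$ for one $\zeta'\in\T$. Up to signs, such a point is determined by a solution $(\zeta_i,\zeta')\in\T^2$ of $1+(1+c)\zeta_i+l\zeta'=0$ for some integer $|l|\leq d$. These solutions form a set of dimension at most $1$, and $\dim M\geq2$.
\end{proof}

For distinct indices $i,j,l$, consider the operator
\[Y=Y_{ijl}=\im(\bar z_jz_l)\,x_i+\im(\bar z_lz_i)\,x_j+\im(\bar z_iz_j)\,x_l.\]
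Since $x_j$ acts as $z_j\partial/\partial z_j$, this is $-\ii$ times a real vector field on $\T^d$. The identity
\[\im(\bar z_jz_l)z_i+\im(\bar z_lz_i)z_j+\im(\bar z_iz_j)z_l=0\]
shows that $Y$ commutes with $f$ and $\bar f$. At each $\zeta\in M$ we can choose $i,j$ with $|\im(\bar\zeta_i\zeta_j)|$ bounded below. So every $\xi\in\ker L$ is a combination of the coefficient vectors of the $Y_{ijl}$ at $\zeta$, with coefficients $O(|\xi|)$.

\begin{lemma}\label{lem:tangent}
There is $\gamma\in(0,1)$ such that $\|(1+\omega/R)^dYu\|\lesssim R^{1-\gamma}N$ for each $Y$.
\end{lemma}

\begin{proof}
Fix an integer $p\geq\alpha+3$. Lemma~\ref{lem:duhamel} gives $\|Y^pu\|\lesssim R^{p-\eta}N$. The coefficient of $x_i$ in $Y$ is real and does not involve $z_i$, so $Y$ is symmetric and $n\mapsto\|Y^nu\|$ is log-convex. Hence $\|Yu\|\lesssim R^{1-\eta/p}N$. We also have $\|(1+\omega/R)^{2d}Yu\|\lesssim RN$ by Lemma~\ref{lem:weights}. The Cauchy--Schwarz inequality gives the claim with $\gamma=\eta/(2p)$.
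\end{proof}

We decrease $\gamma$ so that the lemma also holds for the polynomial $Hv$.

\subsection{Reduction to the Plane}

For a small disc $\mathbb{D}\subset\R^2$ about $0$, the map $(\zeta,\kappa)\mapsto\zeta e^{\ii S\kappa}$ identifies $M\times\mathbb{D}$ with a tubular neighborhood of $M$, on which $|f|\asymp|\kappa|$. Fix $\chi\in C_c^\infty(\mathbb{D})$ equal to $1$ near $0$.

\begin{definition}
Let $U^\tau(\zeta,\cdot)$ be the Schwartz function on $\R^2$ given by
\[\int U^\tau(\zeta,w)e^{\ii\kappa\cdot w}\,dw=\chi(\kappa)\,u^\tau(\zeta e^{\ii S\kappa}).\]
Let $Q^t$ act on $L^2(M\times\R^2)$ as follows: for each $\zeta$, restrict to $\Omega_\zeta$, apply the Dirichlet heat semigroup $e^{t\Delta}$ of $\Omega_\zeta$, and extend by zero.
\end{definition}

By Plancherel's theorem, \eqref{eq:law}, and Lemma~\ref{lem:weights}, the following hold in $L^2(M\times\R^2)$:
\begin{equation}\label{eq:U}
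\|(1+|w|/R)^pU^\tau\|\lesssim N,\qquad\|\nabla_wU^\tau\|\lesssim R^{-1}N,\qquad\|\partial_\tau U^\tau\|\lesssim R^{-2}N.
\end{equation}
Moreover, $\|U^\tau\|\asymp N$ for large $\tau$, because the norm of $u$ outside a fixed neighborhood of $M$ is $O(\|fu\|)=o(N)$.

Fix $T\geq4$. In this subsection $R$ and $N$ denote their values at $T$; they change by bounded factors on $[T,2T]$. For $1\leq s\leq2$, set
\[W(s,\zeta,w)=RN^{-1}U^{sT}(\zeta,Rw),\qquad F=(\partial_s-\Delta_w)W.\]
By \eqref{eq:U}, the norms of $W$, $\nabla W$, and $\partial_sW$ in $L^2(M\times\R^2)$ are $O(1)$. Write $\|\cdot\|_{(j)}$ for the $L^2$ Sobolev norm of order $j$, and let $a=2d+4$. We first show, in a weak sense, that $W$ nearly vanishes outside the wedge and nearly solves the heat equation inside it.

\begin{lemma}\label{lem:weak}
There is a function $\EE(s,\zeta)\geq0$ with $\|\EE(s,\cdot)\|_{L^2(M)}\lesssim R^{-\gamma}$ such that the following hold, uniformly in $s$, $\zeta$, and $0<h<1$, for every $\varphi$ on $\R^2$ with $\|\varphi\|_{(a)}<\infty$.
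\begin{enumerate}
\item If $\delta_\zeta\leq-h$ on $\supp\varphi$, then $|\int W\varphi\,dw|\lesssim h^{-a}\EE\|\varphi\|_{(a)}$.
\item If $\delta_\zeta\geq h$ on $\supp\varphi$, then $|\int F\varphi\,dw|\lesssim h^{-a}\EE\|\varphi\|_{(a)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a smooth function $y$ on $\T^d$ and $\xi\in\R^d$, let $y^\sharp(\zeta,\xi)=\sup_{|\xi'|\leq|\xi|}|y(\zeta e^{\ii\xi'/R})|$. By the Sobolev inequality, $|y(z)|^2$ is at most a constant times the integral of $R^d\sum_{j\leq d}R^{-2j}|\nabla^jy|^2$ over the ball of radius $1/R$ about $z$. A ball of radius $r$ meets $M$ in measure $O(r^{d-2})$. Therefore
\begin{equation}\label{eq:trace}
\|y^\sharp(\cdot,\xi)\|_{L^2(M)}\lesssim(1+|\xi|)^dR\,\|(1+\omega/R)^dy\|.
\end{equation}

Write $u=u^{sT}$. For $y=u$ and for $y=R^2Hu$, define
\[D_y(\zeta,\xi)=y(\zeta e^{\ii\xi/R})-\chi(L\xi/R)\,y(\zeta e^{\ii SL\xi/R}).\]
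Differentiate $y$ along the segment from $SL\xi$ to $\xi$. Its direction lies in $\ker L$, and the coefficients of each $Y$ along it differ from their values at $\zeta$ by $O(|\xi|/R)$. Also $1-\chi(L\xi/R)=O(|\xi|/R)$. Hence
\[|D_y|\lesssim(1+|\xi|)^2\Big(R^{-1}\sum_Y(Yy)^\sharp+R^{-2}\sum_j(x_jy)^\sharp+R^{-1}y^\sharp\Big).\]
By \eqref{eq:trace} and Lemmas~\ref{lem:weights} and~\ref{lem:tangent}, applied to $v$ and to $Hv$, the norm of $D_y$ in $L^2(M)$ is $O((1+|\xi|)^{d+2}R^{1-\gamma}N)$. Next let
\[D'=D_{R^2Hu}-|L\xi|^2D_u-\big(R^2K(\zeta e^{\ii\xi/R})-|L\xi|^2\big)\,u(\zeta e^{\ii\xi/R}).\]
The factor in large parentheses is $O((1+|\xi|)^4/R)$ by \eqref{eq:taylor}. So the norm of $D'$ in $L^2(M)$ is $O((1+|\xi|)^{d+4}R^{1-\gamma}N)$, and the function $\EE$ defined by
\[\EE^2=(RN)^{-2}\int_{\R^d}(1+|\xi|)^{-2a}\big(|D_u|^2+|D'|^2\big)\,d\xi\]
satisfies the required bound.

Fix a smooth function $\psi$ on $\R^d$, supported in the ball of radius $\frac12$, with $\psi(0)=1$. Lift $\varphi$ to
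\[\Phi(x)=\varphi(S^*x)\,\psi\big((x-L^*S^*x)/h\big)=\int\widetilde\Phi(\xi)e^{\ii\xi\cdot x}\,d\xi.\]
Then $\Phi(L^*w)=\varphi(w)$ and $\|\Phi\|_{(a)}\lesssim h^{-a}\|\varphi\|_{(a)}$. Substituting $\varphi(w)=\int\widetilde\Phi(\xi)e^{\ii L\xi\cdot w}d\xi$ and using the definition of $U$, we find
\begin{align*}
RN\int W\varphi\,dw&=\sum_xu_x\,\zeta^x\Phi(x/R)-\int\widetilde\Phi D_u\,d\xi,\\
RN\int F\varphi\,dw&=R^2\sum_x(Ku-Hu)_x\,\zeta^x\Phi(x/R)+\int\widetilde\Phi D'\,d\xi.
\end{align*}
On the support of $\Phi$, the number $\min_jx_j$ is within $h/2$ of $\delta_\zeta(S^*x)$. In case (1), the first sum vanishes because $u$ is supported in $\N^d$. In case (2), the second sum vanishes because $Ku-Hu$ is supported outside $\N^d$. The Cauchy--Schwarz inequality bounds the remaining integrals.
\end{proof}

\begin{prop}\label{prop:step}
There is $\eps>0$ such that, for each fixed $p\geq0$ and all $T\geq4$,
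\[\big\|(1+|w|/R)^p\,(U^{2T}-Q^TU^T)\big\|\lesssim R^{-\alpha-2\eps}.\]
\end{prop}

\begin{proof}
Let $h=R^{-\gamma/(2a+1)}$. For now fix $\zeta$, take norms in $w$ only, and put
\[X(s,\zeta)=\|W\|_{(1)}+\|\partial_sW\|+h^{-2a-1}\EE.\]
Note that $\|X(s,\cdot)\|_{L^2(M)}\lesssim1$.

Convolving with a mollifier of radius $h$ changes $W$ by at most $h\|\nabla W\|$ in norm. By duality and Lemma~\ref{lem:weak}(1), the mollified function has norm $O(h^{-2a}\EE)$ on $\{\delta_\zeta\leq-2h\}$. So $W$ has norm $O(hX)$ on that set. The set contains the part $\zeta_j\cdot w\leq-2h$ of each strip $|\zeta_j\cdot w|\leq3h$. The Poincar\'e inequality across these strips then gives
\begin{equation}\label{eq:strip}
\|1_{\delta_\zeta\leq2h}W\|\lesssim hX.
\end{equation}

Let $\vartheta(w)=\prod_j\vartheta_0(\zeta_j\cdot w/h)$, where $\vartheta_0$ is smooth, equal to $0$ on $(-\infty,1]$, and equal to $1$ on $[2,\infty)$. By \eqref{eq:strip}, $\|W-\vartheta W\|\lesssim hX$. The function $\vartheta W$ lies in the domain of the Dirichlet Laplacian of $\Omega_\zeta$. Writing $t=2-s$, Duhamel's formula gives
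\[\vartheta W(2)-Q^1\vartheta W(1)=\int_1^2Q^t(\vartheta F-\Gamma)\,ds,\qquad\Gamma=2\nabla\vartheta\cdot\nabla W+W\Delta\vartheta.\]

By \eqref{eq:strip}, $\|\Gamma\|\lesssim X/h$, and $\Gamma$ is supported in the union of the strips $0<\zeta_j\cdot w\leq2h$. The heat kernel of $\Omega_\zeta$ is at most that of the half-plane $\zeta_j\cdot w>0$. By the reflection formula, the Dirichlet heat kernel of a half-line, started at distance $r$ from the endpoint, has $L^2$ norm $O(rt^{-3/4})$. It follows that
\[\|Q^t\Gamma\|\lesssim h^{3/2}t^{-3/4}\|\Gamma\|\lesssim h^{1/2}t^{-3/4}X.\]

We bound $Q^t\vartheta F$ by duality. Let $\|g\|=1$. The Poincar\'e inequality on the same strips gives $\|\vartheta Q^tg\|_{(1)}\lesssim\|Q^tg\|_{(1)}\lesssim t^{-1/2}$, and $\|F\|_{(-1)}\lesssim X$. Hence $\|Q^t\vartheta F\|\lesssim t^{-1/2}X$, and we use this for $t\leq h$. For $t\geq h$ we have $\|\Delta^jQ^tg\|_{L^2(\Omega_\zeta)}\lesssim h^{-j}$. Interior elliptic estimates on discs of radius $h/2$ then give
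\[\|\vartheta Q^tg\|_{(a)}\lesssim h^{-a}\sum_{j\leq a}h^{2j}\|\Delta^jQ^tg\|_{L^2(\Omega_\zeta)}\lesssim h^{-a}.\]
So $\|Q^t\vartheta F\|\lesssim h^{-2a}\EE\leq hX$ by Lemma~\ref{lem:weak}(2).

Integrating in $s$ and taking norms over $M$, we get $\|W(2)-Q^1W(1)\|\lesssim h^{1/2}$. Wedges are invariant under scaling, so this says that $\|U^{2T}-Q^TU^T\|\lesssim h^{1/2}N$. With the weight $(1+|w|/R)^{2p}$ the same difference has norm $O(N)$, by \eqref{eq:U} and comparison with the Gaussian kernel. By the Cauchy--Schwarz inequality, the norm in the statement is $O(h^{1/4}N)$. Any $\eps<\gamma/(16a+8)$ will do.
\end{proof}

\subsection{Heat Flow in a Wedge}

It remains to expand $U^\tau$ at the vertex of each wedge, in the manner of Kondrat'ev \cite{Kon}. Suppose $\theta=\theta(\zeta)>0$. Use polar coordinates $(r,\phi)$ with $0<\phi<\theta$, and let $\nu_l=l\pi/\theta\geq l$ for $l\geq1$. For $g\in L^2(\Omega_\zeta)$ and $\kappa>0$, set
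\[g_l(r)=\sqrt{2/\theta}\int_0^\theta g(r,\phi)\sin(\nu_l\phi)\,d\phi,\qquad\FF g(l,\kappa)=\int_0^\infty g_l(r)J_{\nu_l}(\kappa r)\,r\,dr,\]
where $J_\nu$ is the Bessel function. This classical transform is unitary onto $\bigoplus_lL^2(\kappa\,d\kappa)$ and turns $Q^t$ into multiplication by $e^{-t\kappa^2}$.

\begin{theorem}\label{thm:even}
If $d\geq4$ is even, then $v$ does not obey a power law.
\end{theorem}

\begin{proof}
Take $\eps$ from Proposition~\ref{prop:step}, and let $\sigma=\alpha+\eps$. Put $T_i=2^{i+2}$, and write $R_i$, $N_i$, and $U_i$ for the values of $R$, $N$, and $U^\tau$ at $T_i$. Let $Z_0=U_0$ and $Z_i=U_i-Q^{T_{i-1}}U_{i-1}$ for $i\geq1$. Then $U_n=Z_n$ outside the wedges, and inside them
\begin{equation}\label{eq:sum}
e^{T_n\kappa^2}\FF U_n=\sum_{i\leq n}e^{T_i\kappa^2}\FF Z_i.
\end{equation}
We have $\|Z_n\|=o(N_n)$. The part of $\FF U_n$ with $\kappa>\Lambda/R_n$ has norm at most $e^{-\Lambda^2/2}\|U_{n-1}\|+\|Z_n\|$. So we can fix a constant $\Lambda$ such that, for large $n$,
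\begin{equation}\label{eq:low}
\|1_{\kappa\leq\Lambda/R_n}\,e^{T_n\kappa^2}\FF U_n\|\asymp N_n.
\end{equation}

For $\nu\geq1$, $0<t\leq\Lambda$, and $\varrho\geq0$, we have the uniform expansion
\begin{equation}\label{eq:bessel}
e^{t^2}J_\nu(t\varrho)=\sum_{j\geq0,\ \nu+2j+1<\sigma}c_{\nu j}(\varrho)\,t^{\nu+2j}+O\big(t^{\sigma-1}(1+\varrho)^{\sigma+1}\big),
\end{equation}
with $|c_{\nu j}(\varrho)|\lesssim(1+\varrho)^{\sigma+1}$. If the sum is empty, this follows from $|J_\nu(s)|\leq\min(1,s^\nu)$. Otherwise, recall from Poisson's integral that $\Gamma(\nu+1)(2/s)^\nu J_\nu(s)$ is an even function all of whose derivatives are bounded by $1$. Apply Taylor's theorem in $t$, noting that the first omitted exponent $\nu+2j$ lies in $[\sigma-1,\sigma+1)$.

Write $\sigma_{lj}(\zeta)=\nu_l+2j+1$. From here on, sums over $j$ are restricted to $\sigma_{lj}(\zeta)<\sigma$, so that only finitely many pairs $(l,j)$ ever occur in them. Let $X_{il}(\zeta)$ be the norm of $(1+r/R_i)^{\sigma+3}(Z_i)_l$ in $L^2(r\,dr)$. Use \eqref{eq:bessel} with $t=\kappa R_i$ and $\varrho=r/R_i$, followed by the Cauchy--Schwarz inequality. For $\kappa\leq\Lambda/R_i$, we get
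\[e^{T_i\kappa^2}\FF Z_i(l,\kappa)=\sum_jC_{ilj}(\zeta)\,\kappa^{\sigma_{lj}-1}+O\big(\kappa^{\sigma-1}R_i^\sigma X_{il}\big),\qquad|C_{ilj}|\lesssim R_i^{\sigma_{lj}}X_{il}.\]
By Proposition~\ref{prop:step}, the sequence $(R_i^\sigma X_{il})_l$ has norm $O(R_i^{-\eps})$ in $L^2(M;\ell^2)$. Therefore $X_l=\sum_iR_i^\sigma X_{il}$ defines an element of that space. Consequently $C_{lj}=\sum_iC_{ilj}$ is square-integrable on the set $\{\sigma_{lj}<\sigma\}$, and
\[\sum_{i>n}|C_{ilj}|\lesssim R_n^{\sigma_{lj}-\sigma}X_l.\]
So on $\kappa\leq\Lambda/R_n$, the sum \eqref{eq:sum} equals $\sum_jC_{lj}\kappa^{\sigma_{lj}-1}$ up to an error of total norm $O(R_n^{-\sigma})=o(N_n)$.

The Gram matrix of the functions $t^{\nu+2j}$, for $0\leq j\leq\sigma$, in $L^2([0,\Lambda],t\,dt)$ is positive definite and continuous in $\nu$. Hence \eqref{eq:low} gives, for large $n$,
\[R_n^{-2\alpha}(\log R_n)^\beta\asymp\sum_{l,j}\int_{\sigma_{lj}<\sigma}|C_{lj}(\zeta)|^2R_n^{-2\sigma_{lj}(\zeta)}\,d\zeta=\int R_n^{-2s}\,d\Pi(s).\]
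Here $\Pi$ is the finite measure obtained by pushing each $|C_{lj}|^2d\zeta$ forward along $\sigma_{lj}$ and summing. By Lemma~\ref{lem:level}, $\Pi$ has no atoms.

If $\Pi$ had mass below $\alpha$, the right side would exceed the left by a power of $R_n$. So $\Pi$ is supported in $[\alpha,\infty)$. By dominated convergence, $R_n^{2\alpha}$ times the right side then tends to $\Pi(\{\alpha\})=0$. This is a contradiction, because $\beta\geq0$.
\end{proof}

\begin{remark}
Both arguments fail for small $d$, as they must. For $d=1$, Lemma~\ref{lem:hull} is false. For $d=2$, the set $M$ consists of two points with $\theta=\pi/3$, so Lemma~\ref{lem:level} is false.
\end{remark}

\section{Sequences Without a Recurrence}\label{sec:conclusions}

We now combine the preceding sections, first in the tensor power and then in its exterior powers.

\subsection{In the Tensor Power}

\begin{theorem}\label{thm:tensor}
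Let $d\geq3$ and let $v\in\Z[z_1,\dots,z_d]$ be nonzero. Then the sequence $\langle H^nv,v\rangle$ is not P-recursive.
\end{theorem}

\begin{proof}
The terms are integers and are the moments of $\mu_v$. We have $0\in\supp\mu_v$ by Theorem~\ref{thm:support}, and $\mu_v(\{0\})=0$ because $H$ is injective. Suppose the sequence is P-recursive. Since $\|H^ju^\tau\|^2=\int E^{2j}e^{-2\tau E}d\mu_v$, Lemma~\ref{lem:fuchs} shows that $v$ obeys a power law. This contradicts Theorem~\ref{thm:odd} or Theorem~\ref{thm:even}.
\end{proof}

\begin{corollary}
Let $d\geq3$, and let $\mathbf{e}_1,\dots,\mathbf{e}_d$ be the coordinate vectors. Consider walks in $\N^d$ with steps $\pm\mathbf{e}_i$ and $\mathbf{e}_i-\mathbf{e}_j$ for $i\neq j$. For every $x\in\N^d$, the number of $n$-step walks from $x$ to $x$ is not P-recursive.
\end{corollary}

\begin{proof}
The number is $\langle(H-d-1)^nz^x,z^x\rangle$. Adding a constant $c$ to the operator replaces the generating function $F(t)$ by $\frac1{1-ct}F(\frac t{1-ct})$, which preserves D-finiteness. Apply Theorem~\ref{thm:tensor} with $v=z^x$.
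\end{proof}

\subsection{In Exterior Powers}

\begin{theorem}\label{thm:main}
The sequence $C_\bfb(n)$ is P-recursive if and only if $|\bfb|\leq2$.
\end{theorem}

\begin{proof}
For $|\bfb|\geq3$, use Proposition~\ref{prop:moments} and Theorem~\ref{thm:tensor} with $v=y_\emptyset$. The remaining cases are known to be P-recursive: $\bfb=(1)$ gives the Catalan numbers, $\bfb=(2)$ is treated in \cite{BMX}, and $\bfb=(1,1)$ is treated in \cite{Mar}.
\end{proof}

Taking $\bfb=(k-1)$ proves the conjecture of Bousquet-M\'elou and Xin.

\begin{corollary}
For every $k\geq4$, the number of $k$-noncrossing set partitions of $[n]$ is not P-recursive. Equivalently, its generating function is not D-finite.
\end{corollary}

By the symmetry between crossings and nestings proved in \cite{CDDSY}, the same holds for $k$-nonnesting set partitions.

\end{document}
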